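# A short proof of the index theorem on asymptotically static spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Wrochna proved an Atiyah–Patodi–Singer (APS) index theorem for the Lorentzian Dirac operator with boundary conditions at infinite times. We replace their microlocal analysis and scattering theory by one algebraic identity for resolvents. The proof works for every decay rate $\delta>0$, where theirs requires $\delta>1$. We also correct the printed form of their boundary conditions, and give a short proof of their second theorem, on Feynman parametrices.

## 1. Introduction

### 1.1. The theorem

Let $\Sigma$ be a closed manifold of odd dimension $d$. Let $M=\mathbb R\times\Sigma$ carry a spin structure and a smooth metric $g=-c(t)^2dt^2+h(t)$, where the lapse $c>0$ may depend on space as well as time. Assume that there are positive functions $c_\pm$, Riemannian metrics $h_\pm$ and a number $\delta>0$ such that, for all $k,m\ge0$,
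$$
\|\partial_t^k(c-c_\pm)\|_{C^m(\Sigma)}+\|\partial_t^k(h-h_\pm)\|_{C^m(\Sigma)}=O(|t|^{-\delta-k})\qquad(t\to\pm\infty).\tag{1}
$$

We use the sign and orientation conventions of [BS, SW]. Let $D$ be the Dirac operator on $S^+M$ followed by Clifford multiplication with the past unit normal. Let $A(t)$ and $A_\pm$ be the Dirac operators of $h(t)$ and $h_\pm$. The Hamiltonians of the two static limits are
$$H_\pm=c_\pm^{1/2}A_\pm c_\pm^{1/2}.$$
The $L^2$ spaces of the slices are identified unitarily in Section 3.

Fix $\epsilon>0$ and put
$$
\mathcal Y=\langle t\rangle^{-1/2-\epsilon}L^2(M;S^+M),\qquad 
\mathcal X=\{u\in C^0(\mathbb R;L^2(\Sigma)):Du\in\mathcal Y\},
$$
with norm $\|u(0)\|+\|Du\|_{\mathcal Y}$ on $\mathcal X$. Let $D_{\rm APS}$ be the restriction of $D$ to the subspace $\mathcal X_{\rm APS}$ defined by
$$
\lim_{t\to+\infty}\mathbf 1_{(-\infty,0]}(H_+)u(t)=0,\qquad
\lim_{t\to-\infty}\mathbf 1_{[0,\infty)}(H_-)u(t)=0.\tag{2}
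$$

**Theorem A.** *The operator $D_{\rm APS}:\mathcal X_{\rm APS}\to\mathcal Y$ is Fredholm, and*
$$
\operatorname{ind}D_{\rm APS}=\int_M\widehat{\rm A}+\int_{\partial\overline M}{\rm T}\widehat{\rm A}
+\tfrac12\big(\eta(A_+)-\eta(A_-)-\dim\ker A_+-\dim\ker A_-\big).
$$

Here $\widehat{\rm A}$ is the $\widehat{\rm A}$-form of $g$ and ${\rm T}\widehat{\rm A}$ is the transgression form. As in [SW], the integrals are limits of integrals over $[-T,T]\times\Sigma$ and its boundary. The functions $c_\pm$ need not be constant, and $A_\pm$ may have kernels.

**The boundary conditions.** The Fredholm argument in [SW, §5.1] uses the spectral projections of the limiting Hamiltonians, as (2) does. The statement in [SW] is printed with $A(t)$ in place of $H_\pm$, and the two conditions are treated there as equivalent. They are equivalent if, for example, $c_\pm$ are constant and $A_\pm$ are invertible. In general they are not, and the printed version can fail to be Fredholm even for a static metric. Section 4 proves both assertions. The formulation (2) is therefore a needed correction, and it excludes none of the metrics of [SW].

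### 1.2. Earlier work

Bär and Strohmaier [BS] proved the finite-time theorem, using Fourier integral operators for the Fredholm property.

Shen and Wrochna [SW] treated infinite time for $\delta>1$. Their proof uses a time-dependent pseudodifferential calculus, Beals- and Seeley-type theorems for that calculus, the Helffer–Sjöstrand formula, an Egorov theorem for systems to all orders, and Møller operators. To my knowledge it is the only earlier proof for this class of metrics.

Gérard and Stoskopf [GS] used a similar calculus to construct asymptotic Hadamard states for $\delta>0$, assuming a spectral gap. Amar [Am] recently obtained an index formula for exponentially decaying perturbations, on different spaces, by radial point estimates and Wick rotation.

Van den Dungen and Ronge [DR] studied the abstract operator $\partial_t-iH(t)$ on a finite interval. They proved that its index is the spectral flow, *assuming* the Fredholm property on every initial subinterval. They also showed that this property can fail for strongly $C^1$ families.

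### 1.3. What is new

The main new point is identity (5) below. It shows that the Fredholm property follows from compactness of the resolvent and two integrable time derivatives of $H$ (Theorem B). It needs no symbols, no wave operators, and no assumption that $H$ is of Dirac type. Sections 2 and 3 contain the whole proof of Theorem A and use no result of [SW].

The one deep input is the Riemannian APS theorem. It evaluates the spectral flow, exactly as in [BS, SW].

Cancelling a time derivative by a commutator is the mechanism of the adiabatic theorem [Ka, ASY], and it also underlies the Egorov argument in [SW]. The spectral flow bookkeeping follows [BS, DR]. The conformal reduction in Section 3 is also used in [GS].

## 2. An abstract index theorem

Let $W\subset\mathcal H$ be a dense, compact embedding of separable Hilbert spaces. Write $\overline{\mathbb R}=[-\infty,\infty]$. Let $H:\overline{\mathbb R}\to B(W,\mathcal H)$ be norm continuous, with each $H(t)$ self-adjoint on the domain $W$, and put $H_\pm=H(\pm\infty)$. Assume that $H$ is norm $C^2$ on $\mathbb R$ and that
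$$
\int_{\mathbb R}\big(\|\dot H\|+\|\ddot H\|\big)\,dt<\infty.\tag{3}
$$
Norms of $\dot H$ and $\ddot H$ are taken in $B(W,\mathcal H)$. Note that (3) implies $\|\dot H(t)\|\to0$ as $t\to\pm\infty$.

Kato's existence theorem ([Pa, Ch. 5], [DR, §5.1]) gives a strongly continuous unitary family $U(t)$ with $U(0)=1$ and $U(t)W=W$. For $x\in W$, the function $u=Ux$ lies in $C(\mathbb R;W)\cap C^1(\mathbb R;\mathcal H)$ and solves $\dot u=iHu$.

Write $\widehat X=U^*XU$. If $X(t)$ is a $C^1$ family of bounded operators preserving $W$, the product rule gives
$$
\frac d{dt}\widehat X=U^*\big(\dot X-i[H,X]\big)U\tag{4}
$$
as sesquilinear forms on $W$. Likewise $\frac d{dt}\widehat H=U^*\dot HU$, because the two terms containing $\dot U$ cancel by symmetry of $H$.

In this section, $\mathcal Y=\langle t\rangle^{-1/2-\epsilon}L^2(\mathbb R;\mathcal H)$, which embeds continuously in $L^1(\mathbb R;\mathcal H)$. The space $\mathcal X$ consists of the solutions of $(\partial_t-iH)u=f\in\mathcal Y$ in the sense of Duhamel's formula:
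$$u=Uw,\qquad w(t)=u(0)+\int_0^tU(s)^*f(s)\,ds.$$
Its norm is $\|u(0)\|+\|f\|_{\mathcal Y}$.

**Theorem B.** *The operator $\partial_t-iH:\{u\in\mathcal X:\text{(2) holds}\}\to\mathcal Y$ is Fredholm of index $\operatorname{sf}(H)-\dim\ker H_+$.*

The definition of the spectral flow $\operatorname{sf}$ is recalled in (6).

**Lemma 1.** *The family $F(t)=U(t)^*\arctan(H(t))\,U(t)$ extends norm continuously to $\overline{\mathbb R}$, and $F(t)-F(0)$ is compact for all $t\in\overline{\mathbb R}$.*

*Proof.* For real $\lambda$ with $|\lambda|\ge1$, put
$$R=(H-i\lambda)^{-1},\qquad Y=R\dot HR^2.$$
Then $\dot R=-R\dot HR$ and $[H,Y]=[H-i\lambda,Y]=\dot HR^2-R\dot HR$. So (4) gives
$$
\boxed{\ \frac d{dt}\,U^*(R-iY)U=-U^*\big(\dot HR^2+i\dot Y\big)U.\ }\tag{5}
$$
We integrate this identity in $\lambda$ and $t$.

The operator $R$ is compact, and $\|R\|\le|\lambda|^{-1}$. Also $\|R\|_{\mathcal H\to W}\le C$ uniformly in $t$ and $\lambda$. Indeed, $\|(H-i)R\|\le1$, and $(H-i)^{-1}$ is continuous from the compact space $\overline{\mathbb R}$ to $B(\mathcal H,W)$. Since
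$$\dot Y=R(\ddot HR)R-2R(\dot HR)^2R-R(\dot HR)R(\dot HR),$$
both $Y$ and $\dot Y$ are compact, with
$$\|Y\|\le C\lambda^{-2}\|\dot H\|,\qquad\|\dot Y\|\le C\lambda^{-2}\big(\|\ddot H\|+\|\dot H\|^2\big).$$
The operator $\dot H(1+H^2)^{-1}=\dot H(H-i)^{-1}(H+i)^{-1}$ is also compact, of norm at most $C\|\dot H\|$. Hence
$$
Z=\frac12\int_{|\lambda|\ge1}Y\,d\lambda,\qquad K=\dot H(1+H^2)^{-1}-\frac i2\int_{|\lambda|\ge1}\dot Y\,d\lambda
$$
are norm continuous families of compact operators. By (3), $\|Z(t)\|\to0$ at $\pm\infty$ and $\|K\|\in L^1(\mathbb R)$.

The spectral theorem gives
$$
\begin{aligned}
\frac12\int_{1\le|\lambda|\le\Lambda}R\,d\lambda&=\arctan H-\arctan(H/\Lambda),\\
-\frac12\int_{1\le|\lambda|\le\Lambda}R^2\,d\lambda&=(1+H^2)^{-1}-\Lambda(\Lambda^2+H^2)^{-1}.
\end{aligned}
$$
As $\Lambda\to\infty$, we have $\arctan(H/\Lambda)\to0$ strongly, and $\Lambda(\Lambda^2+H^2)^{-1}=O(\Lambda^{-1})$ in $B(W)$, uniformly in $t$. Integrating (5) over $[0,t]$ and over $1\le|\lambda|\le\Lambda$, and letting $\Lambda\to\infty$, therefore yields
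$$
F(t)-F(0)=i\widehat Z(t)-iZ(0)+\int_0^t\widehat K(s)\,ds.
$$
The families $\widehat Z$ and $\widehat K$ are norm continuous, because $Z,K$ are compact and $U^*$ is strongly continuous. So the right side is compact, norm continuous, and norm convergent as $t\to\pm\infty$. ∎

**Lemma 2.** *For each $x\in\mathcal H$, the orbit $\{U(t)x:t\in\mathbb R\}$ is relatively compact.*

*Proof.* For $x\in W$, put $v=U^*(H-i)Ux$. Then $\dot v=U^*\dot HUx$, so $\|\dot v\|\le C\|\dot H\|\,\|v\|$. By Gronwall's inequality and (3), the orbit is bounded in $W$, hence totally bounded in $\mathcal H$. Since $U$ is unitary and $W$ is dense, every orbit is a uniform limit of such orbits. ∎

**Proof of Theorem B.** We use the following elementary facts [ASS]. If $P,Q$ are orthogonal projections with $P-Q$ compact, then $Q:\operatorname{Ran}P\to\operatorname{Ran}Q$ is Fredholm. Its index $[P:Q]$ satisfies $[P:Q]+[Q:Q']=[P:Q']$. It vanishes if $\|P-Q\|<1$, and it equals $\operatorname{rank}(P-Q)$ if $Q\le P$.

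*Step 1: two asymptotic projections.* Choose $a>0$ such that $H_\pm$ have no nonzero eigenvalue in $[-a,a]$. The spectra are discrete, invertibility is an open condition, and $\overline{\mathbb R}$ is compact. So there are a partition $-\infty=t_0<\dots<t_N=\infty$ and real numbers $a_j$ with
$$a_j\notin\operatorname{spec}H(t)\ \text{ for }t\in[t_{j-1},t_j],\qquad a_1=-a,\quad a_N=a.$$
Let $n(t,b)$ be the number of eigenvalues of $H(t)$ in $[0,b)$ if $b\ge0$, and minus the number in $[b,0)$ if $b<0$. The spectral flow is [Ph]
$$
\operatorname{sf}(H)=\sum_{j=1}^N\big(n(t_j,a_j)-n(t_{j-1},a_j)\big).\tag{6}
$$
(One usually takes $a_j>0$. This makes no difference, since the number of eigenvalues between two admissible levels is constant.)

On $[t_{j-1},t_j]$ the spectrum avoids a fixed neighbourhood of $a_j$. Hence, for finite $t$ in this interval,
$$P_j(t):=U(t)^*\mathbf 1_{(-\infty,a_j)}(H(t))U(t)=\varphi_j(F(t))$$
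with a fixed continuous function $\varphi_j$ on $[-\pi/2,\pi/2]$. By Lemma 1 and polynomial approximation, $P_j$ extends norm continuously to $[t_{j-1},t_j]$ and is constant there modulo compact operators. In particular $[P_j(t_{j-1}):P_j(t_j)]=0$.

At a junction, $P_j(t_j)$ and $P_{j+1}(t_j)$ are nested and differ by finite rank. Thus
$$\Pi_-=P_1(-\infty),\qquad\Pi_+=P_N(+\infty)$$
have compact difference, and
$$
[\Pi_-:\Pi_+]=\sum_{j=1}^{N-1}\big(n(t_j,a_j)-n(t_j,a_{j+1})\big)=\operatorname{sf}(H)-\dim\ker H_+.\tag{7}
$$
The last equality uses $n(-\infty,-a)=0$ and $n(+\infty,a)=\dim\ker H_+$.

*Step 2: the boundary conditions.* Let $u=Uw\in\mathcal X$. Since $\dot w\in L^1$, the limits $w_\pm=w(\pm\infty)$ exist. By Lemma 2, $u(\mathbb R)$ is relatively compact.

As $t\to+\infty$, resolvent convergence and $a\notin\operatorname{spec}H_+$ give $\mathbf 1_{(-\infty,a)}(H(t))\to\mathbf 1_{(-\infty,0]}(H_+)$ strongly, hence uniformly on compact sets. Therefore
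$$
\lim_{t\to+\infty}\|\mathbf 1_{(-\infty,0]}(H_+)u(t)\|=\lim_{t\to+\infty}\|P_N(t)w(t)\|=\|\Pi_+w_+\|.
$$
In the same way, $\|\mathbf 1_{[0,\infty)}(H_-)u(t)\|\to\|(1-\Pi_-)w_-\|$ as $t\to-\infty$. So (2) is equivalent to
$$
w_-\in\operatorname{Ran}\Pi_-,\qquad\Pi_+w_+=0.\tag{8}
$$

*Step 3: kernel and range.* The map $u\mapsto(w_-,f)$ is an isomorphism $\mathcal X\to\mathcal H\oplus\mathcal Y$, and
$$w_+=w_-+Lf,\qquad Lf:=\int_{\mathbb R}U^*f\,dt.$$
The bounded map $L:\mathcal Y\to\mathcal H$ is onto, since $L(\psi Ux)=x$ for any $\psi\in C_c^\infty(\mathbb R)$ with integral $1$.

Let $S$ be the Fredholm operator $\Pi_+:\operatorname{Ran}\Pi_-\to\operatorname{Ran}\Pi_+$. By (8), solving the boundary value problem means solving $Sw_-=-\Pi_+Lf$. Its kernel is therefore isomorphic to $\ker S$, and its range is the closed subspace $(\Pi_+L)^{-1}(\operatorname{Ran}S)$. Since $\Pi_+L$ maps onto $\operatorname{Ran}\Pi_+$, its cokernel is isomorphic to $\operatorname{coker}S$. Now apply (7). ∎

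## 3. Proof of Theorem A

### 3.1. Reduction to Theorem B

We use two standard formulas. First, if $g=c^2g'$ in dimension $n$, then rescaling orthonormal frames identifies the spinor bundles, and the Dirac operators satisfy $D_g=c^{-(n+1)/2}D_{g'}c^{(n-1)/2}$ ([Hi], [GS, §2]). Second, for $g'=-dt^2+h'(t)$ one has [BGM, (3.6)]
$$D_{g'}=\nabla'_t+\tfrac14\operatorname{tr}_{h'}\dot h'-iA_{h'(t)}.$$

Take $h'=c^{-2}h$. The $t$-lines are geodesics of $g'$, so $g'$-parallel transport along them identifies the spinor bundles of the slices unitarily. It turns $\nabla'_t$ into $\partial_t$.

Put $\rho=(d{\rm vol}_{h(t)}/d{\rm vol}_{h(0)})^{1/2}$. Then $\tfrac14\operatorname{tr}_{h'}\dot h'=\partial_t\log(c^{-d/2}\rho)$. Conformal covariance on $\Sigma$ gives $c^{-d/2}A_{h'}c^{d/2}=c^{1/2}Ac^{1/2}$. Conformal covariance on $M$ now gives
$$
D=c^{-1}\rho^{-1}\big(\partial_t-iH(t)\big)\rho,\qquad H(t)=\rho\,c^{1/2}A(t)\,c^{1/2}\rho^{-1}.\tag{9}
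$$
Multiplication by $\rho$ is unitary from $L^2(\Sigma,h(t))$ to $\mathcal H=L^2(\Sigma,h(0))$. This is the identification used in (2), and we suppress $\rho$ from now on.

To check (3), extend a local $h(0)$-orthonormal frame by the linear equation
$$\dot e_j=-\tfrac12h^{-1}\dot h\,e_j.$$
Then $e_j$ is $h(t)$-orthonormal and $ce_j$ is $g'$-parallel. In the associated spin frame, the coefficients of $H$ are smooth functions of position, $c$, the $e_j$, and their first spatial derivatives.

By (1), $h^{-1}\dot h$ and all its derivatives are $O(\langle t\rangle^{-1-\delta})$. Gronwall's inequality shows that the $e_j(t)$ are bounded in every $C^m$. The equation then shows that their time derivatives are $O(\langle t\rangle^{-1-\delta})$, so they converge smoothly to $h_\pm$-orthonormal frames. Consequently $H(t)\to H_\pm$, and
$$
\text{for }k\ge1,\text{ the coefficients of }\partial_t^kH\text{ are }O(\langle t\rangle^{-1-\delta})\text{ in every }C^m(\Sigma).\tag{10}
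$$

Each $H(t)$, $t\in\overline{\mathbb R}$, is symmetric, elliptic and of first order. It is therefore self-adjoint on the first Sobolev space $W$, which embeds compactly in $\mathcal H$. The hypotheses of Section 2 hold.

Multiplication by $c$ is an automorphism of $\mathcal Y$. Continuous $L^2$-valued solutions of the Cauchy problem are unique [BS, Theorem 2.1], so they are given by Duhamel's formula, and the two definitions of $\mathcal X$ agree. By (9) and Theorem B, $D_{\rm APS}$ is Fredholm, with
$$
\operatorname{ind}D_{\rm APS}=\operatorname{sf}(H)-\dim\ker A_+.\tag{11}
$$

### 3.2. Evaluation of the spectral flow

Choose a smooth family of metrics $\check h(t)$ equal to $h_\pm$ for $\pm t\ge1$. Let $\check A(t)$ be their Dirac operators, and put $\check g=dt^2+\check h(t)$.

Apply the construction of Section 3.1 to the pairs $(1-s)(c,h)+s(1,\check h)$, $0\le s\le1$, which satisfy (1) uniformly. This gives a homotopy from $H$ to $\check A$. Along it, the kernels at $t=\pm\infty$ have the constant dimensions $\dim\ker A_\pm$. Homotopy invariance of the spectral flow [Ph] gives $\operatorname{sf}(H)=\operatorname{sf}(\check A)$.

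Let $M_T=[-T,T]\times\Sigma$ with $T>1$. The Riemannian APS theorem, in its spectral flow form, states that
$$
\operatorname{sf}(\check A)-\dim\ker A_+=\int_{M_T}\widehat{\rm A}(\check g)+\tfrac12\big(\eta(A_+)-\eta(A_-)-\dim\ker A_+-\dim\ker A_-\big).\tag{12}
$$
Both sides are the APS index of the *elliptic* operator $\partial_t+\check A(t)$ on $M_T$. See [APS, I, Theorems 3.10 and 4.2] for the right side, and [APS, III, §7] or [DR, §4] for the left.

The transgression form of the two Levi-Civita connections satisfies $\widehat{\rm A}(\check g)=\widehat{\rm A}(g)+d\,{\rm T}\widehat{\rm A}$. By Stokes' theorem,
$$
\int_{M_T}\widehat{\rm A}(\check g)=\int_{M_T}\widehat{\rm A}(g)+\int_{\partial M_T}{\rm T}\widehat{\rm A}.
$$
The left side is independent of $T$ by (12). The coefficients of ${\rm T}\widehat{\rm A}$ are polynomials in the Christoffel symbols and their first derivatives, which converge as $t\to\pm\infty$ by (1). So both terms on the right converge as $T\to\infty$. Together with (11) and (12), this proves Theorem A. ∎

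## 4. The boundary conditions as printed in [SW]

The printed conditions are
$$
\lim_{t\to+\infty}\mathbf 1_{(-\infty,0]}(A(t))u(t)=0,\qquad
\lim_{t\to-\infty}\mathbf 1_{[0,\infty)}(A(t))u(t)=0.\tag{2$'$}
$$

**When they agree with (2).** Every $u\in\mathcal X$ has relatively compact range. Hence (2′) is equivalent to (2) whenever its projections converge strongly to those in (2). This holds if $c_\pm$ are constant and either $A_\pm$ are invertible or $h(t)=h_\pm$ for large $\pm t$. In these cases Theorem A is verbatim the printed statement.

**Zero modes can change the index.** Let $c_\pm$ be constant. Taking $a_1=a$ and $a_N=-a$ in the proof of Theorem B treats the variant of (2) with open half-lines. Its index is larger by $\dim\ker A_++\dim\ker A_-$.

Comparison with spectral projections of $A(t)$ at small positive and negative levels shows that the domain defined by (2′) lies between these two domains. So (2′) is still Fredholm, but its index can differ. For example, suppose the eigenvalues of $A(t)$ that tend to $0$ as $t\to+\infty$ all do so from above. Then $\mathbf 1_{(-\infty,0]}(A(t))\to\mathbf 1_{(-\infty,0)}(A_+)$ strongly, which adds $\dim\ker A_+$ to the index.

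**A nonconstant lapse can destroy the Fredholm property.** Take $\Sigma=\mathbb R/2\pi\mathbb Z$ with antiperiodic spinors and the static data
$$h=d\theta^2,\qquad c=(2+\cos\theta)^{-2},\qquad A=-i\partial_\theta.$$
The operator $H=c^{1/2}Ac^{1/2}$ has simple eigenvalues $\lambda\in\frac29(\mathbb Z+\frac12)$, with eigenfunctions
$$v_\lambda=(2+\cos\theta)\exp\!\big(i\lambda(\tfrac92\theta+4\sin\theta+\tfrac14\sin2\theta)\big).$$
As a function of $z=e^{i\theta}$, the function $e^{-i\theta/2}v_\lambda$ is holomorphic on $\mathbb C\setminus\{0\}$, with essential singularities at $0$ and $\infty$. So $v_\lambda$ has nonzero Fourier modes of both signs. Thus $Pv_\lambda\ne0$ for each of the two projections $P$ in (2′).

If $u$ satisfies (2′), then $Pe^{itH}w_\pm\to0$ as $t\to\pm\infty$, for the corresponding $P$. Multiplying by $e^{-it\lambda}$ and averaging over long time intervals gives $\langle v_\lambda,w_\pm\rangle Pv_\lambda=0$ for every $\lambda$. Hence $w_+=w_-=0$. The range of $cD$ on this domain is therefore $\ker L$, which has infinite codimension.

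## 5. The Feynman parametrix

This section is not needed for Theorem A. It proves the second theorem of [SW], again for all $\delta>0$. For a covector $q$, write $\tau=q(\partial_t)$.

**Theorem C.** *There is a bounded operator $G:\mathcal Y\to\mathcal X_{\rm APS}$ that inverts $D_{\rm APS}$ modulo compact smoothing operators and has Feynman wavefront set. That is, if $(q,q')\in{\rm WF}'(G)$ and $q\ne q'$, then $q,q'$ lie on one null bicharacteristic, with $q$ later than $q'$ if $\tau>0$ and earlier if $\tau<0$.*

By (9), we may replace $D$ by $\partial_t-iH$. Let $W^m$, $m\in\mathbb Z$, be the Sobolev spaces on $\Sigma$. The norm of $W^m$ is equivalent to $\|(H(t)-i)^m\cdot\|$, uniformly in $t$. Apply the proof of Lemma 2 to $(H-i)^m$ for $m\ge0$, and use duality for $m<0$. This shows that $U(t)$ and $U(t)^*$ are uniformly bounded on each $W^m$.

Fix an even real function $\phi\in C_c^\infty(-1,1)$ with $\phi(0)=1$, and put
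$$\chi(\lambda)=\frac12-\frac1{2\pi i}\int\frac{e^{i\lambda s}-1}{s}\,\phi(s)\,ds.$$
The derivative $\chi'$ is a Schwartz function, $\chi(-\infty)=1$ and $\chi(+\infty)=0$. So $\chi-\mathbf 1_{(-\infty,0)}$ decreases rapidly. With $D_t=-i\partial_t$,
$$(\chi(D_t)u)(t)=\frac12u(t)-\frac1{2\pi i}\int\frac{u(t+s)-u(t)}s\,\phi(s)\,ds.$$
For smooth $x$, define $Q(t)x=U(t)^*(\chi(D_t)Ux)(t)$.

**Lemma 3.** *Both $Q(t)-\Pi_+$ and $Q(t)-\Pi_-$ are smooth families of smoothing operators on $\Sigma$.*

*Proof.* Differentiation gives
$$
\dot Q(t)=-\frac1{2\pi}U(t)^*\int b(t,s)U(t+s)\,ds,\qquad b(t,s)=\phi(s)\frac{H(t+s)-H(t)}s.
$$
By (10), $b$ is a smooth family of operators of order one, and it is $O(\langle t\rangle^{-1-\delta})$ together with all derivatives. Substitute
$$U(t+s)=-i(H(t+s)-i)^{-1}(\partial_s+1)U(t+s)$$
and integrate by parts in $s$. This lowers the Sobolev order of $b$ by one and preserves its decay.

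Repeating this shows that $\dot Q$ is a smooth family of smoothing operators, of size $O(\langle t\rangle^{-1-\delta})$ in every $B(W^{-m},W^m)$. Put $Q_\pm=Q(0)+\int_0^{\pm\infty}\dot Q\,dt$. It remains to show that $Q_\pm-\Pi_\pm$ is smoothing.

For $u=Ux$ with $x$ smooth and $|s|\le1$, Duhamel's formula gives
$$\|u(t+s)-e^{isH(t)}u(t)\|\le C_x|s|\langle t\rangle^{-1-\delta}.$$
Thus $(\chi(D_t)u)(t)-\chi(H(t))u(t)\to0$ as $t\to\pm\infty$, and
$$
(Q_\pm-\Pi_\pm)x=\lim_{t\to\pm\infty}U(t)^*\big(\chi-\mathbf 1_{(-\infty,\pm a)}\big)(H(t))\,U(t)x.
$$
The function $\chi-\mathbf 1_{(-\infty,\pm a)}$ decreases rapidly. So the operators on the right are uniformly bounded from $W^{-m}$ to $W^m$, for every $m$. The limit satisfies the same bounds. ∎

**Proof of Theorem C.** Choose a smooth function $\kappa$ equal to $0$ for $t\le-1$ and to $1$ for $t\ge1$. Define
$$
Gf(t)=U(t)\Big(\int_{-\infty}^tU^*f\,ds-\big((1-\kappa(t))\Pi_-+\kappa(t)\Pi_+\big)Lf\Big).
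$$
Its asymptotic data are $w_-=-\Pi_-Lf$ and $w_+=(1-\Pi_+)Lf$, so (8) holds. For $f\in\mathcal Y$ and $u=Uw\in\mathcal X_{\rm APS}$, direct computation gives
$$
\begin{aligned}
DGf-f&=-\dot\kappa\,U(\Pi_+-\Pi_-)Lf,\\
GDu-u&=U(\Pi_+-\Pi_-)\big(\kappa w_-+(1-\kappa)w_+\big).
\end{aligned}
$$
Both errors are compact and smoothing, because $\Pi_+-\Pi_-$ is smoothing by Lemma 3.

Let $G_{\rm ret}$ and $G_{\rm adv}$ be the retarded and advanced inverses. Their difference $E=G_{\rm ret}-G_{\rm adv}$ has kernel $U(t)U(t')^*$. By Lemma 3, modulo smooth kernels,
$$
G\equiv G_{\rm ret}-\chi(D_t)E=G_{\rm adv}+(1-\chi(D_t))E.\tag{13}
$$

We recall the standard wavefront bounds ([DH, §6.5], [IS, §4]), which [SW] also uses. The set ${\rm WF}'(E)$ consists of pairs on a common null bicharacteristic. Off the diagonal, the same holds for $G_{\rm ret}$ with $q$ later than $q'$, and for $G_{\rm adv}$ with $q$ earlier. In particular, $\tau\ne0$ on ${\rm WF}'(E)$.

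The operator $\chi(D_t)$ is convolution in $t$ with a compactly supported distribution whose wavefront set lies in $\{t=0,\ \tau<0\}$. The wavefront bounds for tensor products and convolutions [Hö, §8.2] therefore give
$${\rm WF}'(\chi(D_t)E)\subset{\rm WF}'(E)\cap\{\tau<0\}.$$
The same holds for $1-\chi$ with $\tau>0$.

So every off-diagonal point of ${\rm WF}'(G)$ is a pair on a common null bicharacteristic. By (13), it lies in ${\rm WF}'(G_{\rm ret})$ if $\tau>0$, and in ${\rm WF}'(G_{\rm adv})$ if $\tau<0$. ∎
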